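# The Laplace approximation beyond the concentration threshold: a tapered expansion and its sharp dimension dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplace approximation (LA) replaces a posterior by a Gaussian built from two derivatives at the mode. It is accurate when $d^2\ll n$, where $d$ is the dimension and $n$ the sample size, and higher-order corrections extend this range to $d\ll n$. At $d\asymp n$ the posterior stops concentrating, and this has been regarded as the limit of the method. We show that the method goes further for strongly log-concave posteriors with analytic potentials. Multiplying the classical Laplace coefficients by explicit weights in $[0,1]$ gives approximations to the evidence and to posterior expectations whose error decays exponentially in the number of terms, at every ratio $d/n$. The same weights give a polynomial transformation of the LA, beginning with the skew correction, which is accurate in total variation. We also prove matching lower bounds for the evidence. With polynomially many orders of derivatives at the mode, one can reach $d\asymp n\log^2n$ and no further. At $d=n$, the cost $d^{\Theta(\log(d/\epsilon))}$ is optimal among deterministic algorithms. Finally, we apply the theory to sub-Gaussian exponential families.

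## 1 Introduction

Most tasks in Bayesian inference reduce to integration against a posterior $\pi\propto e^{-nv}$ on $\mathbb R^d$, or to computing the evidence $\mathcal Z=\int e^{-nv}$. The Laplace method [19] answers both questions using only derivatives of $v$ at its minimizer $\hat x$. Its first approximation is a Gaussian $\hat\gamma$ with normalizing constant $\mathcal Z_{\rm LA}$, and its corrections form the series

$$\log(\mathcal Z/\mathcal Z_{\rm LA})\sim\sum_{k\ge1}b_kn^{-k}.\tag{1.1}$$

A central question is how large $d$ can be. When the derivatives of $v$ have bounded operator norms, $\hat\gamma$ is accurate in total variation (TV) for $d^3\ll n$ [7, 18], and in fact for $d^2\ll n$ [9]. Katsevich [10] showed that $d^2\ll n$ is necessary, and derived a skew correction that improves the rate within this range. An expansion to all orders followed in [11].

The strongest general result is due to Katsevich and Katsevich [12]. They prove that truncating (1.1) before the $m$th term leaves an error $O(d^{m+1}/n^m)$, and they construct polynomial maps of a Gaussian with the same TV error. Taking $m$ large brings $d$ close to the *concentration threshold* $d\asymp n$.

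There is a natural reason to stop there. A posterior draw lies at distance about $\sqrt{d/n}$ from $\hat x$. When $d\gg n$, the posterior is far outside the region in which the Taylor series of $v$ must converge, and the terms of (1.1) can grow like $d(cd/n)^k$. It is argued in [12] that one should not expect an expansion determined by derivatives at the mode in this regime.

In this work we show that such an expansion exists when $v$ is strongly convex and analytic. It has the same coefficients as (1.1). Only the way of adding them up changes.

### 1.1 Main contributions: corrections valid at every ratio $d/n$

**1. Evidence and expectations.** We define explicit weights $1=w_0\ge w_1\ge\dots\ge w_N\ge0$. They depend only on $N$, on $d/n$, and on the constant in our assumptions. For $N\le d$ we prove

$$\Big|\log\frac{\mathcal Z}{\mathcal Z_{\rm LA}}-\sum_{1\le k\le N/2}w_{2k}b_kn^{-k}\Big|\le Cd\,e^{C\sqrt{d/n}}\,\tanh\big(C\sqrt{d/n}\big)^{N+1}.\tag{1.2}$$

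No relation between $d$ and $n$ is assumed. For $d\ll n$, this has the same order as the bound of [12]. At any fixed ratio $d/n$, however large, $O(\log(d/\epsilon))$ terms give the evidence to relative error $\epsilon$. The same weights work for posterior means and covariances.

**2. A corrected LA.** We construct a polynomial map of degree $N+1$, whose first nonlinear term is the skew correction of [10] in transport form. At any fixed ratio $d/n$, the image of a Gaussian under this map approximates $\pi$ in TV with error exponentially small in $N$.

### 1.2 Further contributions: lower bounds

**1. The limit of the Laplace method.** The factor $\tanh(C\sqrt{d/n})^N$ in (1.2) is optimal, up to the value of $C$, among all procedures that use $N+2$ derivatives at the mode. Consequently, with polynomially many orders, the evidence can be recovered when $d\le cn\log^2n$ and cannot when $d\ge Cn\log^2n$.

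**2. Optimality among deterministic algorithms.** At fixed $d/n$, our formula costs $d^{O(\log(d/\epsilon))}$ operations. Already at $d=n$, every deterministic algorithm needs $d^{\Omega(\log(d/\epsilon))}$ evaluations of $v$ and $\nabla v$, wherever it places them.

### 1.3 Application to exponential families

Exponential families are the classical setting for posterior asymptotics in growing dimension [4]. In Section 4 we treat every family with a sub-Gaussian base measure, under a Gaussian prior on the usual high-dimensional scale. The base measure need not be log-concave or have independent coordinates.

### 1.4 Other related work

Formal expansions of $\log\mathcal Z$ in high dimensions appear in [17]. Existing results for $d\asymp n$, such as [14, 16], use mean-field methods for particular regression models with random designs.

Several of our tools are classical. Summing a perturbation series after a conformal map is standard in physics [13]. It is also the basis of Barvinok's interpolation method [1], which [2] applies to certain Gaussian and exponential integrals. We use Moser's flow [15], the Helffer–Sjöstrand representation [8], and Dyn'kin's almost analytic extension [3]. Contraction of a convex Langevin dynamics was used to prove analyticity for matrix models in [5]. Our lower bounds use fooling functions, as in [6]. The new ingredient is Proposition 5.2, a dimension-free analyticity estimate in the radius $\sqrt{d/n}$ of the posterior.

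**Organization.** Section 2 states the results and Section 3 discusses them. Section 4 treats exponential families. Section 5 proves the main theorem, and the appendices contain the remaining proofs.

**Notation.** For a symmetric $k$-tensor $T$ and a matrix $H\succ0$, let $\|x\|_H^2=x^\top Hx$ and $\|T\|_H=\sup_{\|u\|_H=1}|\langle T,u^{\otimes k}\rangle|$. On $\mathbb C^d$, $|x|$ is the Hermitian norm and $x\cdot y$ is the bilinear product. We write $Z\sim\mathcal N(0,I_d)$. Unless stated otherwise, $C,c>0$ depend only on the constant $L$ below.

## 2 Main results

### 2.1 Setting and assumptions on the potential

Let $\pi\propto e^{-V}$ on $\mathbb R^d$, where $V=nv$ and $n\ge1$. The function $v$ includes the prior. Write $H_v=\nabla^2v(\hat x)$ and $H_V=nH_v$, so that

$$\hat\gamma=\mathcal N(\hat x,H_V^{-1}),\qquad \mathcal Z_{\rm LA}=(2\pi)^{d/2}(\det H_V)^{-1/2}e^{-V(\hat x)}.$$

Fix $L\ge1$.

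**Assumption A1** (Strong convexity). We have $v\in C^\infty(\mathbb R^d)$, $H_v\succ0$, and $\nabla^2v(x)\succeq H_v/L$ for all $x$.

**Assumption A2** (Analyticity). $\|\nabla^kv(x)\|_{H_v}\le k!\,L^{k-1}$ for all $k\ge2$ and all $x$.

These are the weighted operator norms used in [10]. One of our results needs only the following local version.

**Assumption A2′** (Local analyticity). There is an increasing function $M$ such that $\|\nabla^kv(x)\|_{H_v}\le k!\,M(\varrho)^{k-1}$ for all $k\ge2$, all $\varrho>0$, and all $\|x-\hat x\|_{H_v}\le\varrho$.

We call an observable $g$ *admissible* if $\|\nabla g(\hat x)\|_{H_v^{-1}}\le L$ and $g$ satisfies the bounds in A2. For a unit vector $u$, both $u^\top H_v^{1/2}(x-\hat x)$ and its square are admissible.

### 2.2 Key quantities

Let $f(x)=v(\hat x+H_v^{-1/2}x)-v(\hat x)$, and let $f_j$ be the homogeneous part of degree $j$ of its Taylor series at zero. Let $b_k$ be the coefficients in (1.1). Let $e_k$ be those of the classical expansion $\int g\,d\pi\sim\sum_{k\ge0}e_kn^{-k}$. Both are defined by letting $n\to\infty$ with $v$ fixed.

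**Definition 2.1** (Correction polynomials). For $k\ge0$, define a polynomial $\varphi_k$, up to an additive constant, and a number $\lambda_k$ by

$$(\Delta-z\cdot\nabla)\varphi_k=(k+1)f_{k+3}+\sum_{j=1}^k\nabla f_{j+2}\cdot\nabla\varphi_{k-j}+\lambda_k.\tag{2.1}$$

Here $\lambda_k$ is chosen so that the right side has Gaussian mean zero, and the equation is solved in the Hermite basis. Let $P=\sum_kt^kP_k(z)$ be the formal solution of

$$\partial_tP=\sum_kt^k\nabla\varphi_k(P),\qquad P_0(z)=z.$$

By induction, $\deg\varphi_k\le k+3$ and $\deg P_k\le k+1$. The first correction is

$$P_1(z)=-\tfrac16\langle\nabla^3f(0),z^{\otimes2}\rangle-\tfrac13\langle\nabla^3f(0),I_d\rangle.$$

Its Gaussian mean is $-\frac12\langle\nabla^3f(0),I_d\rangle$, which gives the mean correction of [10].

We will see that $b_k=\lambda_{2k-1}/(2k)$, and that the $e_k$ obey an analogous recursion. Thus all quantities of order at most $N$ can be computed in $(2d)^{O(N)}$ arithmetic operations from the derivatives at $\hat x$ of order at most $N+2$.

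**Definition 2.2** (Weights). For an integer $N\ge1$ and $\tau>0$, let $J_1,J_2,\dots$ be i.i.d. on the odd positive integers, with $\mathbb P(J_i=j)=(\tanh\tau)^j/(j\tau)$. Set

$$w_k=\mathbb P(J_1+\dots+J_k\le N).$$

Equivalently, $\tau^kw_k$ is the degree $N$ Taylor polynomial of $(\operatorname{artanh}\zeta)^k$, evaluated at $\zeta=\tanh\tau$.

We denote the errors of the *tapered expansions* by

$$\Delta_N=\log\frac{\mathcal Z}{\mathcal Z_{\rm LA}}-\sum_{1\le k\le N/2}w_{2k}b_kn^{-k},\qquad \Delta_N(g)=\int g\,d\pi-\sum_{0\le k\le N/2}w_{2k}e_kn^{-k}.$$

The *corrected LA* $\hat\gamma_N$ is the law of

$$\hat x+H_V^{-1/2}\sum_{k=0}^Nw_kn^{-k/2}P_k(Z).$$

### 2.3 Main results: error bounds

Set $D=\max(d,N)$ and $R=\sqrt{D/n}$.

**Theorem 2.3** (Evidence and expectations). *Assume A1 and A2. There is $A=A(L)$ such that, with $\tau=AR$, for all $d,n,N$ and all admissible $g$,*

$$\frac{|\Delta_N|}{d}+|\Delta_N(g)|\le Ce^{CR}\tanh(CR)^{N+1}.$$

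**Theorem 2.4** (Total variation). *Assume A1 and A2, and fix $\kappa\ge1$. There are $A,C$, depending only on $L$ and $\kappa$, such that if $D\le\kappa n$ and $\tau=AR$, then*

$$\mathrm{TV}(\pi,\hat\gamma_N)\le CD\tanh(CR)^{N+1}+e^{-2D}.$$

**Theorem 2.5** (Local analyticity). *Assume A1 and A2′, and fix $\kappa\ge1$. There are $\tau$, $C$ and $\theta<1$, depending only on $L$, $M$ and $\kappa$, such that for $d\le\kappa n$, $N\le n/C$ and all admissible $g$,*

$$\frac{|\Delta_N|}{d}+|\Delta_N(g)|\le C\theta^N.$$

Applying these theorems to linear and quadratic $g$ gives the following.

**Corollary 2.6** (Arbitrary accuracy). *In the setting of Theorem 2.5, let $\epsilon\in(0,1)$ and $N=\lceil C'\log(2n/\epsilon)\rceil$, with $C'=C'(L,M,\kappa)$ large. Suppose $N\le n/C$. In $(2d)^{O(N)}$ operations, the tapered expansions give the evidence to relative error $\epsilon$, the mean to error $\epsilon$ in $\|\cdot\|_{H_V}$, and the covariance to error $\epsilon$ in $\|\cdot\|_{H_V^{-1}}$. Under A2, the weights of Theorem 2.4 also give $\mathrm{TV}(\pi,\hat\gamma_N)\le\epsilon$.*

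### 2.4 Lower bounds

Let $\mathcal V$ be the class of potentials that satisfy A1 and A2 with $L=4$, $\hat x=0$ and $H_v=I_d$.

**Theorem 2.7.**

*(a) (Plain truncation fails.) For each $m\ge2$ there is $v\in\mathcal V$ for which the sum of the first $m-1$ terms of (1.1) has error at least $\frac n{100}\big((d/2n)^m-1\big)$.*

*(b) (Derivatives at the mode.) For $d\ge n$ and $N\ge1$, there are two potentials in $\mathcal V$ whose derivatives at zero agree up to order $N+2$, and whose log evidences differ by at least*

$$\frac n{200}\tanh\Big(\tfrac1{10}\sqrt{d/n}\Big)^{N+2}.$$

*(c) (Arbitrary evaluations.) Let $d=n$ and $k\ge2$. A deterministic algorithm that evaluates $v$ and $\nabla v$ at no more than $\frac12(d/2k)^{k/2}$ adaptively chosen points has error at least $de^{-3k}/1600$ in $\log\mathcal Z$ for some $v\in\mathcal V$.*

Since $e^{-2x}\le1-\tanh x\le2e^{-2x}$ for $x\ge0$, Theorems 2.3 and 2.7(b) determine the threshold.

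**Corollary 2.8** (The threshold is $n\log^2n$). *Let $n$ be large.*

*(i) Under A1 and A2, if $d\le cn\log^2n$ and $N=\lceil\sqrt n\rceil$, then $|\Delta_N|\le\exp(-n^{1/4})$.*

*(ii) For each $p\ge1$ there is $C_p$ such that, if $d\ge C_pn\log^2n$, every estimate of $\log\mathcal Z$ based on the derivatives at the mode of order at most $n^p$ has error at least $n/800$ for some $v\in\mathcal V$.*

**Remark 2.9** (Deterministic complexity). Take $k=\lfloor\frac14\log(d/\epsilon)\rfloor$ in part (c). For large $d=n$ and $e^{-\sqrt d}\le\epsilon\le1$, accuracy $\epsilon$ then requires $d^{c\log(d/\epsilon)}$ evaluations. The derivatives in Corollary 2.6 can be obtained from $(2d)^{O(N)}$ values of $v$ by interpolation on a fine grid. Hence the deterministic complexity of the evidence on $\mathcal V$ is $d^{\Theta(\log(d/\epsilon))}$, and the tapered expansion attains it.

## 3 Discussion

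### 3.1 Intuition behind the taper

View $d^{-1}\log(\mathcal Z/\mathcal Z_{\rm LA})$ as a function of the radius $r=\sqrt{d/n}$. The Laplace expansion is its Taylor series at $r=0$. For large $d$, this series can fail beyond a constant radius because of singularities at *complex* $r$. We show that convexity keeps the singularities out of a strip around the real axis, whose width does not depend on $d$. The map $r\mapsto\tanh(Ar)$ sends a strip onto the unit disc, and re-expanding in this variable produces the weights $w_k$.

The strip comes from the Langevin diffusion for $\pi$, which is driven by noise of norm about $r$. Giving $r$ a small imaginary part pushes the path off the real space. The drift is contractive, so this push does not accumulate. The path therefore stays in the region where $v$ is holomorphic, however large $\operatorname{Re}r$ is.

### 3.2 Scope of the results

Our theorems do not contain those of [12], which require only finitely many derivatives and no global convexity. A condition like analyticity is unavoidable once $d\ge n$. Indeed, a smooth bump on the shell $|x|\approx\sqrt{d/n}$ changes the evidence by a factor $e^{cn}$ and changes no derivative at the mode.

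The cost of our formula is quasi-polynomial. By Remark 2.9 this cannot be improved in general, so the result describes the reach of the method and is not a practical substitute for MCMC.

Finally, our assumptions exclude logistic regression with Gaussian design when $d\asymp n$. There, the operator norm of the $k$th derivative can be of order $d^{k/2}/n$ (compare [10]). We do not know whether the Laplace series of that model can be summed at every ratio.

## 4 Application to exponential family posteriors

Let $p_0$ be a probability measure on $\mathbb R^d$ with mean zero. Consider the family $p_\vartheta(dx)=e^{\vartheta\cdot x-\psi(\vartheta)}p_0(dx)$. Given $n$ observations with average $\bar X$ and a prior $\mathcal N(0,\Sigma_0)$, the potential is

$$v(\vartheta)=\psi(\vartheta)-\vartheta\cdot\bar X+\frac1{2n}\vartheta^\top\Sigma_0^{-1}\vartheta.$$

**Corollary 4.1.** *Suppose that for some $K\ge1$,*

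$$\psi(\vartheta)\le K|\vartheta|^2\ \text{ for all }\vartheta,\qquad K^{-1}I_d\preceq\Sigma_0^{-1}/n\preceq KI_d,\qquad|\bar X|\le K.$$

*Then A1 and A2′ hold, with $L$ and $M$ depending only on $K$. Hence Theorem 2.5 applies at every ratio $d/n$.*

The first condition says that $p_0$ is sub-Gaussian. For $d\asymp n$, the second includes the prior $\mathcal N(0,I_d/d)$, under which $|\vartheta|\approx1$.

*Proof.* Jensen's inequality gives $\psi\ge0$. Since $v(\hat\vartheta)\le v(0)=0$, the mode satisfies $|\hat\vartheta|\le2K^2$. For $|\vartheta|\le\varrho$ and a real unit vector $u$,

$$\mathbb E_\vartheta e^{|u\cdot X|}\le 2e^{K(\varrho+1)^2}=:m.$$

Thus $|\mathbb E_\vartheta e^{\zeta u\cdot X}-1|\le\frac12$ for complex $|\zeta|\le1/(2m)$. The logarithm of this expectation is therefore holomorphic and bounded by one on that disc. Cauchy's estimate gives $\|\nabla^k\psi(\vartheta)\|\le k!(2m)^k$. It follows that $K^{-1}I_d\preceq H_v\preceq C(K)I_d$. Since $\nabla^2v\succeq K^{-1}I_d$ everywhere, both assumptions hold. ∎

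The same moment bound shows that $\mathbb E|\bar X|^2\le C(K,\varrho)(1+d/n)$ when the data are drawn from $p_{\vartheta^*}$ with $|\vartheta^*|\le\varrho$. So the data are typically bounded as required.

## 5 Proof of Theorem 2.3

### 5.1 Rescaling

In this section, $D$ may be any real number with $D\ge\max(d,N)$, and $R=\sqrt{D/n}$. We express $g$ in the same normalized coordinates as $f$. For $r\in\mathbb R$, define

$$F_r(y)=\frac{f(ry)}{r^2},\qquad F_0(y)=\frac{|y|^2}2,\qquad\mu_r\propto e^{-DF_r}.$$

Then $\mu_R$ is the image of $\pi$ under $x\mapsto H_v^{1/2}(x-\hat x)/R$, and $\mu_0=\mathcal N(0,I_d/D)$. Let

$$\Phi(r)=\log\frac{\int e^{-DF_r}}{\int e^{-DF_0}},\qquad\Phi_g(r)=\int g(ry)\,\mu_r(dy).$$

These functions are smooth and even, with $\Phi(R)=\log(\mathcal Z/\mathcal Z_{\rm LA})$ and $\Phi_g(R)=\int g\,d\pi$. Since $r^2/D$ plays the role of $1/n$,

$$\frac{\Phi^{(2k)}(0)R^{2k}}{(2k)!}=b_kn^{-k},\qquad\frac{\Phi_g^{(2k)}(0)R^{2k}}{(2k)!}=e_kn^{-k}.\tag{5.1}$$

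By A2 and Taylor expansion about real points, $f$ and $g$ extend holomorphically to a tube $\mathcal T=\{x\in\mathbb C^d:|\operatorname{Im}x|<2a\}$, with $a=a(L)$. Their second and third derivatives are bounded by $C$ on $\mathcal T$. After shrinking $a$, we also have

$$\|\nabla^2f(x)-\nabla^2f(\operatorname{Re}x)\|\le\frac1{2L}\quad\text{on }\mathcal T.$$

Together with A1, this shows that every average $\Gamma$ of Hessians $\nabla^2f(x)$, $x\in\mathcal T$, satisfies

$$\|\Gamma\|\le C,\qquad\operatorname{Re}(\bar h\cdot\Gamma h)\ge\frac{|h|^2}{2L}\quad\text{for all }h\in\mathbb C^d.\tag{5.2}$$

Finally, on the set $\{(r,y):ry\in\mathcal T\}$, the functions

$$\nabla F_r(y)=\int_0^1\nabla^2f(\sigma ry)\,y\,d\sigma,\qquad\nabla\partial_rF_r(y)=\int_0^1\sigma\langle\nabla^3f(\sigma ry),y^{\otimes2}\rangle\,d\sigma\tag{5.3}$$

are holomorphic.

### 5.2 A generic summation lemma

The next lemma requires analytic-type bounds only up to a finite order, and only on the real line.

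**Lemma 5.1.** *Let $\Phi$ be a smooth function from $[-R-1,R+1]$ to a finite-dimensional complex normed space. Suppose $\|\Phi^{(k)}\|\le M_0k!K^k$ for $0\le k\le N+2$, where $K\ge1$. Let $A\ge4K$ and $\tau=AR$. Then, for an absolute constant $C_0$,*

$$\Big\|\Phi(R)-\sum_{k=0}^Nw_k\frac{\Phi^{(k)}(0)R^k}{k!}\Big\|\le C_0M_0e^{2\tau}\tanh(C_0\tau)^{N+1}.$$

*Proof.* Let $\beta=\tanh(\tau+1)$ and $\rho(\zeta)=A^{-1}\operatorname{artanh}\zeta$. For $|\zeta|\le\beta$,

$$|\operatorname{Re}\rho|\le R+1,\qquad|\operatorname{Im}\rho|\le|\zeta|/A,\qquad|\rho'|\le\cosh^2(\tau+1)/A.$$

Extend $\Phi$ off the real line by

$$\tilde\Phi(s+it)=\sum_{k=0}^{N+1}\Phi^{(k)}(s)\frac{(it)^k}{k!}.$$

The sum defining $\bar\partial\tilde\Phi$ telescopes to $\Phi^{(N+2)}(s)(it)^{N+1}/(2(N+1)!)$. Since $K/A\le1/4$, the function $\Psi=\tilde\Phi\circ\rho$ satisfies

$$\|\Psi(\zeta)\|\le2M_0,\qquad\|\bar\partial\Psi(\zeta)\|\le M_0\cosh^2(\tau+1)\,|\zeta|^{N+1}.$$

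For $|\omega|<\beta$, the Cauchy–Pompeiu formula reads

$$\Psi(\omega)=\frac1{2\pi i}\oint_{|\zeta|=\beta}\frac{\Psi(\zeta)}{\zeta-\omega}\,d\zeta-\frac1\pi\iint_{|\zeta|<\beta}\frac{\bar\partial\Psi(\zeta)}{\zeta-\omega}.$$

Insert the identity

$$\frac1{\zeta-\omega}=\sum_{k=0}^N\frac{\omega^k}{\zeta^{k+1}}+\frac{(\omega/\zeta)^{N+1}}{\zeta-\omega}.$$

Every resulting integral converges, because $\bar\partial\Psi=O(|\zeta|^{N+1})$. We obtain a polynomial $Q$ of degree at most $N$ such that

$$\|\Psi(\omega)-Q(\omega)\|\le2M_0\Big(\frac{|\omega|}\beta\Big)^{N+1}\Big(\frac1{1-|\omega|/\beta}+\cosh^2(\tau+1)\Big).$$

Letting $\omega\to0$ along the reals shows that $Q$ is the Taylor polynomial of $\Phi\circ\rho$.

Now take $\omega=\tanh\tau$. Then $\Psi(\omega)=\Phi(R)$, and $Q(\omega)$ is the weighted sum in the statement, by Definition 2.2. Moreover,

$$\frac1{1-\omega/\beta}=\frac{\cosh\tau\,\sinh(\tau+1)}{\sinh1}\le C_0e^{2\tau}.$$

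Lastly, $\tau^{-1}\operatorname{artanh}(\omega/\beta)$ is continuous in $\tau$ and has finite limits at $0$ and $\infty$. Hence $\omega/\beta\le\tanh(C_0\tau)$. ∎

### 5.3 The key bound

**Proposition 5.2.** *Let $q_r(y)$ be either $\partial_rF_r(y)$ or $g(ry)$. There is a gradient field $u_r(y)$, smooth on $\mathbb R\times\mathbb R^d$ and with all derivatives of polynomial growth in $y$, such that*

$$D^{-1}\operatorname{div}u_r-\nabla F_r\cdot u_r=q_r-\mu_r(q_r).\tag{5.4}$$

*For $0\le k\le4D$, $j\ge0$ and unit $h\in\mathbb C^d$,*

$$|\partial_r^k\partial_h^ju_r(y)|\le C^{k+j+1}\,k!\,j!\,(1+|y|)^{k+2}(1+|r|)^{j+2}.\tag{5.5}$$

*If $q_r=\partial_rF_r$, then also $|u_r(y)|\le C(1+|y|)/|r|$.*

*Proof.* **Step 1: the noise.** Let $B$ be a Brownian motion in $\mathbb R^d$, and set

$$d\xi_s=-\xi_s\,ds+\sqrt{2/D}\,dB_s,\qquad\xi_0=0,\qquad\Xi_s=1+\sup_{\sigma\le s}|\xi_\sigma|.$$

The covariance of $\xi_s$ is at most $I_d/D$, so $(\mathbb E|\xi_s|^p)^{1/p}\le\sqrt{(d+p)/D}$. Apply Doob's inequality to the martingale $e^s\xi_s$ on each unit interval, and sum over the intervals. This gives

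$$\mathbb E\,\Xi_s^p\le(1+s)C_0^p,\qquad2\le p\le6D,\tag{5.6}$$

with $C_0$ absolute. For larger $p$, the same bound holds with a constant depending on $p$.

**Step 2: the complex flow.** For complex $(r,y)$, define $Y_s=\xi_s+U_s$, where

$$U_s'=-\nabla F_r(\xi_s+U_s)+\xi_s,\qquad U_0=y.$$

For real parameters, $Y$ is the Langevin diffusion with generator $D^{-1}\Delta-\nabla F_r\cdot\nabla$ and invariant law $\mu_r$.

Put $X=rY$. As long as $X\in\mathcal T$, (5.3) gives $U'=-\Gamma U+(I-\Gamma)\xi$, with $\Gamma$ as in (5.2). Therefore

$$|Y_s|\le|y|+C\Xi_s.\tag{5.7}$$

Fix real $(r_0,y_0)$, and let $X^0$ be the corresponding real path. The process $E=X-X^0-(r-r_0)\xi$ satisfies

$$E'=-\big(\nabla f(X)-\nabla f(X^0)\big)+(r-r_0)\xi=-\tilde\Gamma E+(r-r_0)(I-\tilde\Gamma)\xi.$$

Here $\tilde\Gamma$ is the average of $\nabla^2f$ over the segment from $X^0$ to $X$, which lies in the convex set $\mathcal T$. By (5.2),

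$$|X_s-X_s^0|\le|ry-r_0y_0|+C|r-r_0|\,\Xi_s.$$

Fix $s$, and consider the random domain

$$|r-r_0|\le\frac c{|y_0|+\Xi_s},\qquad|y-y_0|\le\frac c{1+|r_0|}.\tag{5.8}$$

For $c$ small, the last bound is at most $a$ on this domain, at all times up to $s$. So $X$ cannot reach the boundary of $\mathcal T$ by time $s$. Hence $Y_s$ exists and is holomorphic in $(r,y)$ on (5.8).

The Jacobian $J_s=\partial Y_s/\partial y$ solves $J'=-\nabla^2f(X)J$. By (5.2), $\|J_s\|\le e^{-s/2L}$.

**Step 3: the field.** Let $G_s=J_s^\top\nabla q_r(Y_s)$. By (5.3) and (5.7), $G_s$ is holomorphic on (5.8), and there

$$|G_s|\le Ce^{-s/2L}(1+|r_0|)^2(|y_0|+\Xi_s)^2.$$

Cauchy's estimate gives, at $(r_0,y_0)$,

$$|\partial_r^k\partial_h^jG_s|\le C^{k+j+1}k!\,j!\,e^{-s/2L}(1+|r_0|)^{j+2}(1+|y_0|)^{k+2}\,\Xi_s^{k+2}.\tag{5.9}$$

For real $(r,y)$, define

$$u_r(y)=-\int_0^\infty\mathbb E\,G_s\,ds.$$

The moment bounds of Step 1 justify differentiation under the integral and the expectation. Combining (5.6) and (5.9) gives (5.5).

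Let $m_s(y)=\mathbb E\,q_r(Y_s)$. Then $\nabla m_s=\mathbb E\,G_s$, so $u_r$ is a gradient. By contraction, $m_s\to\mu_r(q_r)$ as $s\to\infty$. Integrating the backward equation $\partial_sm_s=D^{-1}\Delta m_s-\nabla F_r\cdot\nabla m_s$ over $s\ge0$ gives (5.4).

For the last claim, note that $r\nabla\partial_rF_r(y)=\nabla^2f(ry)y-\nabla F_r(y)$, which has norm at most $C|y|$. Use this bound in the definition of $G_s$, together with (5.6) and (5.7). ∎

### 5.4 Application of the summation lemma

Evaluate (5.4) at $y=0$, where $\nabla F_r$ and $\partial_rF_r$ vanish. Since $\Phi'=-D\mu_r(\partial_rF_r)$, the two choices of $q_r$ give, respectively,

$$\Phi'(r)=\operatorname{div}u_r(0),\qquad\Phi_g(r)=g(0)-D^{-1}\operatorname{div}u_r(0).\tag{5.10}$$

The divergence is a sum of $d$ directional derivatives, so (5.5) with $j=1$ gives

$$|\partial_r^k\operatorname{div}u_r(0)|\le d\,C^{k+2}k!\,(1+|r|)^3,\qquad k\le4D.$$

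Also $|\Phi|\le Cd$, because $|y|^2/(2L)\le F_r(y)\le L|y|^2$.

Since $N+2\le4D$, both $\Phi/d$ and $\Phi_g-g(0)$ satisfy the hypothesis of Lemma 5.1, with $K=C$ and $M_0=C(2+R)^3$. Taking $A=4K$ and using (5.1) proves Theorem 2.3. ∎

## Appendix A. Proofs of Theorems 2.4 and 2.5

### A.1 Proof of Theorem 2.4

Constants may now depend on $\kappa$. Take $q_r=\partial_rF_r$, and let $T_r$ be the flow

$$\partial_rT_r=u_r(T_r),\qquad T_0(y)=y.$$

Consider initial points in the ball $\mathcal B=\{|y|\le3\}$. We have $\mu_0(\mathcal B^c)\le e^{-2D}$ by Gaussian concentration.

**The exact flow.** By (5.5), $|u_r(y)|\le C(1+|y|)^2$, so trajectories remain bounded for $|r|\le c$. For $c\le|r|\le R+1$, the bound $|u_r(y)|\le C(1+|y|)/|r|$ applies. Thus $|T_r|\le C$ on $\mathcal B$ for $|r|\le R+1$.

On this bounded region $u_r$ is $C$-Lipschitz. Grönwall's inequality gives, for $y,y'\in\mathcal B$,

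$$|T_ry-T_ry'|\ge c|y-y'|,\qquad\|\nabla T_r\|+\|(\nabla T_r)^{-1}\|\le C.\tag{A.1}$$

Equation (5.4) says that $\partial_r\mu_r+\operatorname{div}(\mu_ru_r)=0$. Hence

$$\mu_r(T_ry)\det\nabla T_r(y)=\mu_0(y).\tag{A.2}$$

**Taylor coefficients.** Differentiate (5.4) $k$ times in $r$ at $r=0$, and change variables to $z=\sqrt D\,y$ and $t=r/\sqrt D$. This gives equation (2.1) for the potential of the $k$th Taylor coefficient of the rescaled field. The constant $\lambda_k$ is the coefficient of $t^k$ in $\frac{d}{dt}\Phi(t\sqrt D)$, which shows that $b_k=\lambda_{2k-1}/(2k)$. The choice $q_r=g(ry)$ gives the recursion for $e_k$.

A solution of (2.1) with polynomial growth is unique up to a constant, by Hermite expansion. So, in the variables $(t,z)$, the Taylor coefficients of the flow are the $P_k$. In our coordinates, $\hat\gamma_N$ is therefore the image of $\mu_0$ under

$$\hat T=\sum_{k=0}^Nw_k\frac{R^k}{k!}\,\partial_r^kT_r\big|_{r=0}.$$

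**Derivative bounds.** Fix $y\in\mathcal B$ and $|r_0|\le R+1$. The first $N+2$ derivatives in $r$ of $(T_ry,\nabla T_r(y))$ at $r_0$ do not change if, starting from $r_0$, we replace $u$ by its Taylor polynomial of degree $N+3$ at $(r_0,T_{r_0}y)$.

Since $N+3\le4D$, (5.5) shows that this polynomial and its gradient are bounded by $C$ on a complex ball of radius $c$. Picard iteration gives a holomorphic solution of the modified equation and of its linearization on a disc $|r-r_0|\le c'$, both bounded by $C$. By Cauchy's estimate, the derivatives of order $k\le N+2$ are bounded by $C^{k+1}k!$.

Lemma 5.1 now gives

$$\sup_{\mathcal B}\big(|\hat T-T_R|+\|\nabla\hat T-\nabla T_R\|\big)\le\eta:=C\tanh(CR)^{N+1}.$$

**Comparison of densities.** We may assume $D\eta\le c$, since otherwise the claim is trivial. The map $\hat T-T_R$ is $\eta$-Lipschitz on the convex set $\mathcal B$, so (A.1) shows that $\hat T$ is injective there. Moreover,

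$$D\,|F_R(\hat Ty)-F_R(T_Ry)|+\Big|\log\frac{\det\nabla\hat T(y)}{\det\nabla T_R(y)}\Big|\le CD\eta.$$

By (A.2), the image under $\hat T$ of the restriction of $\mu_0$ to $\mathcal B$ is at most $e^{CD\eta}\mu_R$. Therefore

$$\mathrm{TV}(\pi,\hat\gamma_N)\le e^{CD\eta}-1+e^{-2D},$$

which proves the theorem. ∎

### A.2 Proof of Theorem 2.5

Take $D=\kappa n$, so that $R=\sqrt\kappa$. Constants may depend on $L$, $M$ and $\kappa$. By (5.6) with $p=2D$, there is an absolute constant $\Xi^*$ such that the event $\mathcal E_s=\{\Xi_s\le\Xi^*\}$ satisfies

$$\mathbb P(\mathcal E_s^c)\le(1+s)e^{-2D}.$$

**Localization.** Let $y=0$ and let $r$ be real with $|r|\le R+1$. Write

$$U'=-\big(\nabla F_r(\xi+U)-\nabla F_r(\xi)\big)+\xi-\nabla F_r(\xi).$$

Strong convexity gives $|U_s|\le L\sup_{\sigma\le s}|\xi_\sigma-\nabla F_r(\xi_\sigma)|$. So on $\mathcal E_s$, the path $X$ stays up to time $s$ in a ball of radius $\varrho_0$. This radius depends on $f$ only through $L$ and $M((R+1)\Xi^*)$.

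Choose $\varrho\ge\varrho_0+(R+1)\Xi^*+1$, and replace $f$ by $\chi f+\omega$. Here $\chi$ is a smooth radial cutoff, equal to one for $|x|\le2\varrho$ and to zero for $|x|\ge3\varrho$. The function $\omega$ is smooth, convex and radial. It vanishes for $|x|\le\varrho$, has bounded derivatives of order at least two, and has Hessian at least a large constant times $I_d$ for $|x|\ge2\varrho$.

The new potential is $1/L$-strongly convex and agrees with $f$ for $|x|\le\varrho$. Its second and third derivatives are bounded by $C$, and each higher derivative is bounded.

Both potentials are at least $|x|^2/(2L)$, and both evidences are at least $e^{-Cn}n^{-d/2}$, as one sees by integrating over the unit ball. For $\varrho$ large enough, the replacement therefore changes $\log\mathcal Z$ and $\int g\,d\pi$ by at most $e^{-D}$. It does not change $b_k$ or $e_k$.

For the new potential, variation of constants bounds each fixed derivative of $G_s$ by $e^{-cs}$ times a polynomial in $\Xi_s$. So $u_r$ is smooth and (5.10) holds. Split $u=u^{\rm in}+u^{\rm out}$ by inserting the indicators of $\mathcal E_s$ and $\mathcal E_s^c$ in its definition.

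**The inner part.** Let $y_0=0$ and $|r_0|\le R+1$. On $\mathcal E_s$, the complex paths of Step 2 stay in a convex region where the potential equals $f$ and is holomorphic. The proof of (5.5) thus applies to $u^{\rm in}$ unchanged. By Lemma 5.1, the contribution of $u^{\rm in}$ to $\Phi/d$ and to $\Phi_g$ is reproduced by its tapered sum with error $C\theta^N$.

**The outer part.** At $r_0=0$ we have $X^0\equiv0$, so (5.9) holds for every noise path. By Cauchy–Schwarz and (5.6),

$$\big|\partial_r^k\operatorname{div}u_r^{\rm out}(0)\big|_{r=0}\le d\,C^{k+1}k!\,e^{-D},\qquad k\le N.$$

For real $|r|\le R+1$, the bounds on the second and third derivatives give $\|\nabla_yG_s\|\le Ce^{-s/2L}\Xi_s^2$ at $y=0$. Hence

$$|\operatorname{div}u_r^{\rm out}(0)|\le Cde^{-D}.$$

Since $0\le w_k\le1$, the contribution of $u^{\rm out}$ to $\Phi/d$ and $\Phi_g$, and its tapered sum, are both at most $C^{N+1}e^{-D}$. This is at most $C\theta^N$ when $N\le n/C$. ∎

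## Appendix B. Proof of Theorem 2.7

Let $h$ be holomorphic on $\{|\operatorname{Im}x|<\frac14\}$, with $|h|\le1$ there. Suppose $h\ge0$ on $\mathbb R^d$ and $h(x)=O(|x|^4)$ at zero. Cauchy's estimate gives $\|\nabla^kh\|\le k!\,4^k$ on $\mathbb R^d$. Hence both

$$v_0=\tfrac12|x|^2\qquad\text{and}\qquad v_h=\tfrac12|x|^2-\tfrac1{100}h$$

belong to $\mathcal V$. They have the same $\mathcal Z_{\rm LA}$, which equals the evidence of $v_0$. By Jensen's inequality,

$$\frac n{100}\,\mathbb E\,h(Z/\sqrt n)\le\log\frac{\mathcal Z(v_h)}{\mathcal Z(v_0)}\le\frac n{100}.\tag{B.1}$$

We will also use that $\mathbb P(|Z|^2\ge d/4)\ge\frac12$.

**Parts (a) and (b).** For $m\ge2$, take

$$h(x)=\tanh\big(\sqrt{1+x\cdot x}-1\big)^m.$$

If $x=x_1+ix_2$ with $|x_2|<\frac14$, then $\operatorname{Re}(1+x\cdot x)>|x_1|^2$. The square root is therefore holomorphic, with real part greater than $|x_1|$. Its imaginary part is $x_1\cdot x_2$ divided by its real part, so it is less than $\frac14$ in absolute value. Since $|\tanh\zeta|\le1$ for $|\operatorname{Im}\zeta|\le\pi/4$, we get $|h|\le1$.

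The leading term of $h$ at zero is $(|x|^2/2)^m$. Thus, for $v_h$, we have $b_k=0$ for $k<m-1$, while

$$b_{m-1}=\tfrac1{100}\,\mathbb E\,(|Z|^2/2)^m\ge\tfrac1{100}(d/2)^m.$$

Together with the upper bound in (B.1), this proves (a).

For (b), take $m=N+2$, so that $h$ vanishes to order greater than $N+2$. If $d\ge n$, then $\sqrt{1+d/4n}-1\ge\frac1{10}\sqrt{d/n}$. So

$$\mathbb E\,h(Z/\sqrt n)\ge\tfrac12\tanh\Big(\tfrac1{10}\sqrt{d/n}\Big)^{N+2},$$

and the lower bound in (B.1) proves (b).

**Part (c).** Run the algorithm on $v_0$, and let $x_1,\dots,x_S$ be the points it evaluates. Let $\Pi$ be the orthogonal projection of $(\mathbb R^d)^{\otimes k}$ onto the complement of the span of the $x_i^{\otimes k}$. Set

$$h(x)=(\Pi x^{\otimes k})\cdot x^{\otimes k}\;e^{-k\,x\cdot x}.$$

On the tube,

$$|h(x)|\le\big(|x|^2e^{-|x|^2}e^{2|\operatorname{Im}x|^2}\big)^k\le1.$$

On $\mathbb R^d$, $h$ is nonnegative and vanishes at each $x_i$, so its gradient vanishes there too. The algorithm therefore returns the same answer for $v_0$ and $v_h$.

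Let $\Theta,\Theta'$ be independent and uniform on the unit sphere. The second moment matrix of $\Theta^{\otimes k}$ has squared Frobenius norm

$$\mathbb E(\Theta\cdot\Theta')^{2k}\le(2k/d)^k.$$

Since $I-\Pi$ has rank at most $S$,

$$\mathbb E|\Pi\Theta^{\otimes k}|^2\ge1-S(2k/d)^{k/2}\ge\tfrac12.$$

With probability at least $\frac14$, the variable $t=|Z|^2/d$ lies in $[\frac14,4]$, where $te^{-t}\ge e^{-3}$. The radius and direction of $Z$ are independent, so

$$\mathbb E\,h(Z/\sqrt d)\ge e^{-3k}/8.$$

By (B.1), the two log evidences differ by at least $de^{-3k}/800$. The algorithm's error on one of them is at least half of this. ∎

## References

[1] A. Barvinok. *Combinatorics and Complexity of Partition Functions.* Springer, 2016.

[2] A. Barvinok. Computing Gaussian and exponential integrals in $\mathbb R^n$. arXiv:2606.23556.

[3] E. M. Dyn'kin. The pseudoanalytic extension. *J. Anal. Math.* 60, 1993.

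[4] S. Ghosal. Asymptotic normality of posterior distributions for exponential families when the number of parameters tends to infinity. *J. Multivariate Anal.* 74, 2000.

[5] A. Guionnet and D. Shlyakhtenko. Free diffusions and matrix models with strictly convex interaction. *Geom. Funct. Anal.* 18, 2009.

[6] A. Hinrichs, E. Novak, M. Ullrich and H. Woźniakowski. The curse of dimensionality for numerical integration of smooth functions. *Math. Comp.* 83, 2014.

[7] T. Helin and R. Kretschmann. Non-asymptotic error estimates for the Laplace approximation in Bayesian inverse problems. *Numer. Math.* 150, 2022.

[8] B. Helffer and J. Sjöstrand. On the correlation for Kac-like models in the convex case. *J. Stat. Phys.* 74, 1994.

[9] M. J. Kasprzak, R. Giordano and T. Broderick. How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. arXiv:2209.14992.

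[10] Anya Katsevich. The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment. arXiv:2306.07262.

[11] Anya Katsevich. The Laplace asymptotic expansion in high dimensions. arXiv:2406.12706.

[12] Alexander Katsevich and Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.

[13] J. C. Le Guillou and J. Zinn-Justin. Critical exponents from field theory. *Phys. Rev. B* 21, 1980.

[14] J. Liu and Z. Yu. TAP accuracy below the fluctuation scale and universal posterior geometry in spherical linear models. arXiv:2609.20577.

[15] J. Moser. On the volume elements on a manifold. *Trans. Amer. Math. Soc.* 120, 1965.

[16] M. Sáenz and P. Sur. Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out. arXiv:2601.00091.

[17] Z. Shun and P. McCullagh. Laplace approximation of high dimensional integrals. *J. R. Stat. Soc. B* 57, 1995.

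[18] V. Spokoiny. Dimension free non-asymptotic bounds on the accuracy of high dimensional Laplace approximation. arXiv:2204.11038.

[19] L. Tierney and J. B. Kadane. Accurate approximations for posterior moments and marginal densities. *J. Amer. Statist. Assoc.* 81, 1986.
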